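\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\supp}{supp}

\title[The $L_p$ Minkowski problem for general discrete measures]{The $L_{p}$ Minkowski problem for general discrete measures and negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p<0$, each discrete measure that is not concentrated on a great subsphere is shown to be the $L_p$ surface area measure of a polytope containing the origin, possibly on its boundary. The method also extends the theorems of Zhu and Shan on polytopes with the origin in their interior, and for $p<-n$ it gives solutions for Borel measures under an integrability condition whose exponent is optimal.
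\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, and let $K$ be a \emph{convex body} in $\R^n$, that is, a compact convex set with interior points. Write $h(K,\cdot)$ for its support function and $S(K,\cdot)$ for its surface area measure on the unit sphere $S^{n-1}$. If $p<1$ and $K$ contains the origin $o$, the \emph{$L_p$ surface area measure} of $K$ is given by
$$
dS_p(K,\cdot)=h(K,\cdot)^{1-p}\,dS(K,\cdot).
$$
Lutwak \cite{LUT} introduced this measure for bodies with the origin in their interior, together with the following problem.

\medskip\noindent
\textbf{$L_p$ Minkowski problem:} \emph{Which finite Borel measures $\mu$ on $S^{n-1}$ are of the form $S_p(K,\cdot)$?}
\medskip

When $\mu$ has a density $f$, this amounts to solving the Monge--Amp\`ere equation
$$
h^{1-p}\det(h_{ij}+h\delta_{ij})=f
$$
on the sphere. For measures that are not even, it is customary to allow the origin to lie on the boundary of $K$ (see, e.g., \cite{BBCY,BT,CLZ,CW,HLYZ}).

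The case $p=1$ is the classical Minkowski problem. For $p>1$ see \cite{CW,HLYZ,LUT}, and for $p=0$ see \cite{BHZ,BLYZ}. For $0<p<1$, Chen, Li and Zhu \cite{CLZ} proved that a solution exists whenever $\mu$ is not concentrated on a great subsphere. Measures on great subspheres were studied in \cite{BBCY,BT,SAR}.

Much less is known for $p<0$. For $-n<p<0$, Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY}, extending work of Chou and Wang \cite{CW}, obtained solutions for densities $f$ such that $f^{n/(n+p)}$ is integrable. In the centro-affine case $p=-n$, there are smooth positive densities with no solution \cite{CW}. For $p<-n$, Guang, Li and Wang \cite{GLW} obtained solutions for densities that lie between two positive constants.

A nonzero finite measure is \emph{discrete} if its support is finite. If a polytope $P$ contains the origin and its facets have outer unit normals $u_k$, areas $a_k$ and distances $h_k$ from the origin, then
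$$
S_p(P,\cdot)=\sum_k h_k^{1-p}a_k\,\delta_{u_k}.
$$
Facets that contain the origin contribute nothing to this sum.

A subspace $X$ with $0<\dim X<n$ is \emph{essential} for a finite set $U\subset S^{n-1}$ if $U\cap X$ positively spans $X$. Extending his work \cite{ZHU1} on the centro-affine case, Zhu \cite{ZHU2} proved the following.

\medskip\noindent
\textbf{Theorem A.} \emph{Let $p<0$ and let $\mu$ be a discrete measure whose support $U$ is not contained in a closed hemisphere. If $U$ has no essential subspace, then $\mu=S_p(P,\cdot)$ for a polytope $P$ with $o\in\Int P$.}
\medskip

Recently, Shan \cite{SHAN} weakened the hypothesis. Let $\Delta_+(U)$ be the simplicial complex of all $J\subset U$ such that $U\setminus J$ positively spans $\R^n$.

\medskip\noindent
\textbf{Theorem B.} \emph{In Theorem A, the absence of essential subspaces can be replaced by the condition that $\Delta_+(U)$ has nonzero reduced homology with coefficients in $\mathbb Z_2$. This condition holds, in particular, if $U=-U$.}
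\medskip

Both theorems restrict the position of the support. Shan also gave a planar example showing that their conclusion fails for some discrete measures that are not concentrated on a closed hemisphere.

Our main theorem shows that the obstruction disappears when the origin is allowed to reach the boundary. In particular, for discrete measures the theorem of Chen, Li and Zhu holds for all negative $p$, including $p=-n$.

\begin{theorem}\label{main}
Let $p<0$ and let $\mu$ be a discrete measure on $S^{n-1}$ with support $U$. Suppose that $U$ is not contained in a great subsphere, or that $U\neq-U$. Then there is an $n$-dimensional polytope $P$ with $o\in P$ and
$$
S_p(P,\cdot)=\mu .
$$
Moreover, $P$ can be chosen so that at most $n$ of its facets contain the origin, and at most $n-\dim\lin(U\cap-U)$ of them if $U$ is not contained in a great subsphere.
\end{theorem}

The only discrete measures left out are those whose support is an origin-symmetric subset of a great subsphere. Some exception of this kind is needed. By Lemma \ref{exception}, for $n=2$ the hypothesis of Theorem \ref{main} is necessary and sufficient, and for $n=3$ it describes exactly the supports on which all positive masses can be prescribed. For $n\ge3$ we do not determine which of the excluded measures admit solutions. Lemma \ref{frustum} shows, for every $n$ and every $p<0$, that one cannot require $o\in\Int P$, even if $U$ is not contained in a closed hemisphere.

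We also improve Theorems A and B with their conclusion unchanged. For a closed set $W\subset S^{n-1}$, let $\A(W)$ be the set of probability measures on $W$ with centroid $o$, and let $\D(W)$ consist of those that are concentrated on a great subsphere. If $W$ is finite, then $\A(W)$ is a convex polytope and $\D(W)$ is a union of its faces. The empty set is regarded as not contractible.

\begin{theorem}\label{interior}
Let $p<0$ and let $\mu$ be a discrete measure whose support $U$ is not contained in a closed hemisphere. If $\D(U)$ is not contractible, then $\mu=S_p(P,\cdot)$ for a polytope $P$ with $o\in\Int P$.
\end{theorem}

Theorem A is the case $\D(U)=\emptyset$. Lemma \ref{compare} shows that Theorem \ref{interior} strictly contains Theorem B.

The argument is not confined to discrete measures. The next theorem extends the existence of weak solutions in \cite{GLW}. It removes the upper bound on the density, admits an arbitrary singular part, and replaces the lower bound by an integral condition.

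\begin{theorem}\label{super}
Let $p<-n$, let $\mu$ be a finite Borel measure on $S^{n-1}$, and let $f$ be the density of its absolutely continuous part. If $f>0$ almost everywhere and
$$
\int_{S^{n-1}}f(u)^{\frac{n}{n+p}}\,du<\infty,
$$
then $\mu=S_p(K,\cdot)$ for a convex body $K$ with $o\in\Int K$.
\end{theorem}

By Lemma \ref{sharp}, the negative exponent $n/(n+p)$ cannot be replaced by one closer to zero.

We use the functional of \cite{CW,ZHU2}. The idea of finding its critical points from the topology of the degenerate configurations appears in \cite{GLW} for smooth data and in \cite{SHAN} for discrete data. Here we work on the compact convex set $\A(W)$ of normalized surface area measures, where $W$ may be larger than the support of $\mu$. On this set we iterate a map modelled on the curvature image operators whose iterates were studied by Ivaki \cite{IVA}. This requires no smoothness and no estimate of the distance from the origin to the boundary.

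\section{Preliminaries}

This section fixes notation and collects the classical results that we use. They can be found in Schneider \cite{SCH}; for topology we refer to Hatcher \cite{HAT}.

We write $V$ for volume, $d(K)$ for the diameter of $K$, $\lin S$ for the linear hull of $S$, and $\omega_n$ for the volume of the unit ball. The total mass of a measure $\nu$ is $|\nu|$. Measures carry the weak topology, so that $\A(W)$ is compact, convex and metrizable.

A finite Borel measure $\nu$ on $S^{n-1}$ is \emph{balanced} if $\int u\,d\nu(u)=o$, and \emph{degenerate} if it is concentrated on a great subsphere. Minkowski's existence and uniqueness theorems state that the surface area measures of convex bodies are exactly the balanced nondegenerate measures, and that $S(K,\cdot)$ determines $K$ up to translation. For such a measure $\nu$, let $K_\nu$ be the body with centroid $o$ and $S(K_\nu,\cdot)=\nu$, and put
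$$
v(\nu)=nV(K_\nu)^{\frac{n-1}{n}}.
$$
For a balanced degenerate measure put $v(\nu)=0$. Then $v(t\nu)=tv(\nu)$ for $t>0$.

Minkowski's inequality says that, for every balanced $\nu$ and every convex body $L$,
\begin{equation}\label{mink}
v(\nu)\leq V(L)^{-\frac1n}\int h(L,u)\,d\nu(u).
\end{equation}
Equality holds for $L=K_\nu$, since $\int h(K,u)\,dS(K,u)=nV(K)$.

If $W$ is closed and contains the support of $S(K,\cdot)$, then
\begin{equation}\label{wulff}
K=\{x: x\cdot u\leq h(K,u)\text{ for all }u\in W\}.
\end{equation}
Indeed, the right side is a convex body that contains $K$ and has the same support function on $W$, so by \eqref{mink} its volume is at most $V(K)$. In particular, $K$ is a polytope if $W$ is finite.

\begin{lemma}\label{cont}
The set $\D(W)$ is closed, the map $\nu\mapsto K_\nu$ is continuous on $\A(W)\setminus\D(W)$, and $v$ is continuous on $\A(W)$. If $\nu_j\in\A(W)\setminus\D(W)$ converges to a point of $\D(W)$, then $d(K_{\nu_j})/V(K_{\nu_j})^{1/n}\to\infty$.
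\end{lemma}

\begin{proof}
The function $m(\nu)=\min_{\theta\in S^{n-1}}\int|\theta\cdot u|\,d\nu(u)$ is continuous on $\A(W)$, and its zero set is $\D(W)$. For $\nu\in\A(W)\setminus\D(W)$, the body $K_\nu$ has surface area $1$. Hence its volume is bounded above, and its diameter below, by positive constants depending only on $n$. Comparing $K_\nu$ with a longest segment in it gives
$$
\tfrac12\,d(K_\nu)\,m(\nu)\leq\int h(K_\nu,u)\,d\nu(u)=nV(K_\nu).
$$

Suppose $\nu_j\to\nu\notin\D(W)$. Then the bodies $K_{\nu_j}$ are bounded for large $j$. By the weak continuity of surface area measures, every subsequential limit has surface area measure $\nu$. Such a limit has interior points because $\nu$ is nondegenerate, and so it equals $K_\nu$. By the Blaschke selection theorem, $K_{\nu_j}\to K_\nu$.

Suppose $\nu_j\to\nu$, where $\nu$ is concentrated on $\theta^\perp$. Apply \eqref{mink} to a centered cylinder with axis $\theta$, radius $r$ and volume $1$. This gives $\limsup v(\nu_j)\leq r$ for every $r>0$, so $v(\nu_j)\to0$. The last assertion follows from this and the lower bound for the diameter.
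\end{proof}

\section{A deformation related to the $L_p$ Minkowski problem}

Throughout this section, $p<0$, $\mu$ is a nonzero finite Borel measure on $S^{n-1}$, and $W\supset\supp\mu$ is a closed subset of $S^{n-1}$ that is not contained in a closed hemisphere. We write $\A=\A(W)$ and $\D=\D(W)$. A \emph{$W$-solution} is a convex body $K$ with
$$
o\in K,\qquad \supp S(K,\cdot)\subset W,\qquad S_p(K,\cdot)=\mu.
$$
We shall show, under a coercivity condition, that if there is no $W$-solution then $\A$ can be pushed into any neighbourhood of $\D$.

For a nonnegative $g\in C(W)$, let
$$
\|g\|_p=\Big(\int g^p\,d\mu\Big)^{1/p},
$$
where $0^p=\infty$ and $\infty^{1/p}=0$. This functional is nondecreasing and homogeneous of degree one. By the reverse Minkowski inequality, it is concave on positive functions. For a convex body $K$, let
$$
\rho(K)=\sup_{\xi\in\Int K}\|h(K-\xi,\cdot)\|_p .
$$
Thus $\rho(K)^p$ is the quantity $\inf_\xi\Phi_K(\xi)$ of \cite{ZHU2}. The functional $\rho$ is positive, finite, translation invariant, monotone under inclusion and homogeneous of degree one. It is therefore continuous on convex bodies. For a balanced measure $\nu$ on $W$, put
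$$
F(\nu)=\frac{\rho(K_\nu)}{V(K_\nu)^{1/n}}
$$
if $\nu$ is nondegenerate, and $F(\nu)=0$ otherwise. Then $F(t\nu)=F(\nu)$ for $t>0$.

We call $\mu$ \emph{coercive on $W$} if $\rho(K_j)\to0$ for every sequence of convex bodies with
$$
V(K_j)=1,\qquad\supp S(K_j,\cdot)\subset W,\qquad d(K_j)\to\infty.
$$
In that case, by Lemma \ref{cont}, $F$ and $v$ are both continuous on $\A$, and both vanish exactly on $\D$.

Let $\M$ be the set of balanced measures $b$ on $W$ such that
\begin{equation}\label{major}
\int g\,db\geq\|g\|_p\quad\text{for all positive }g\in C(W).
\end{equation}
This set is convex and weakly closed. Applying \eqref{major} to $g+\delta$ and letting $\delta\to0^+$ shows that it also holds for nonnegative $g$. Taking $g=1$ gives
\begin{equation}\label{kappa}
|b|\geq\kappa:=|\mu|^{1/p}>0\quad\text{for all }b\in\M .
\end{equation}

\begin{lemma}\label{image}
If $\nu\in\A\setminus\D$, then there is $b\in\M$ with $\int h(K_\nu,u)\,db(u)=\rho(K_\nu)$.
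\end{lemma}

\begin{proof}
Write $\ell_\xi(u)=\xi\cdot u$. Let $\mathcal C$ be the open convex cone of all $g\in C(W)$ such that $g-\ell_\xi>0$ on $W$ for some $\xi\in\R^n$. For $g\in\mathcal C$, put
$$
\tilde\rho(g)=\sup\{\|g-\ell_\xi\|_p:\ g-\ell_\xi>0\text{ on }W\}.
$$
The admissible $\xi$ form a bounded set, because $W$ is not contained in a closed hemisphere. So $\tilde\rho$ is finite. It is also positive, concave, homogeneous of degree one, and unchanged by the addition of linear functions.

Let $h$ be the restriction of $h(K_\nu,\cdot)$ to $W$. By \eqref{wulff} and the compactness of $W$, we have $h-\ell_\xi>0$ on $W$ exactly when $\xi\in\Int K_\nu$. Hence $h\in\mathcal C$ and $\tilde\rho(h)=\rho(K_\nu)$.

A finite concave function that is bounded below on an open convex subset of a Banach space is continuous, and by the Hahn--Banach theorem it has a supergradient at each point. So there is a signed Borel measure $b$ on $W$ with
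$$
\tilde\rho(g)\leq\tilde\rho(h)+\int(g-h)\,db\quad\text{for all }g\in\mathcal C.
$$
Taking $g=th$ for $t>0$ gives $\int h\,db=\tilde\rho(h)$. Therefore $\int g\,db\geq\tilde\rho(g)\geq\|g\|_p>0$ for positive $g$, so $b$ is a nonnegative measure satisfying \eqref{major}. Taking $g=h+\ell_\xi$ gives $\int\ell_\xi\,db\geq0$ for all $\xi$, so $b$ is balanced.
\end{proof}

\begin{lemma}\label{equality}
If $b\in\M$ is nondegenerate, then $F(b)\leq v(b)$. If equality holds, then a homothetic copy of $K_b$ is a $W$-solution.
\end{lemma}

\begin{proof}
Take a convergent maximizing sequence in the definition of $\rho(K_b)$, with limit $\xi\in K_b$. Let $K=K_b-\xi$ and $h=h(K,\cdot)\geq0$. By Fatou's lemma and \eqref{major},
\begin{equation}\label{chain}
0<\rho(K)\leq\|h\|_p\leq\int h\,db=nV(K).
\end{equation}
Dividing by $V(K)^{1/n}$ gives $F(b)\leq v(b)$. We also see that $h^p$ is $\mu$-integrable, and so $h>0$ $\mu$-almost everywhere.

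Suppose $F(b)=v(b)$. Then $\|h\|_p=\int h\,db$ by \eqref{chain}. For $\varphi\in C(W)$, the function
$$
t\mapsto\int(1+t\varphi)h\,db-\|(1+t\varphi)h\|_p
$$
is nonnegative for small $|t|$ and vanishes at $t=0$. It is differentiable there by dominated convergence. Hence
$$
\int\varphi h\,db=\|h\|_p^{1-p}\int\varphi h^p\,d\mu .
$$
Since $p<0$, the function $h^{-p}$ is continuous, and we may replace $\varphi$ by $\varphi h^{-p}$. This gives $S_p(K,\cdot)=\|h\|_p^{1-p}\mu$. As $S_p(\lambda K,\cdot)=\lambda^{n-p}S_p(K,\cdot)$, a dilate of $K$ is a $W$-solution.
\end{proof}

\begin{lemma}\label{deform}
Suppose that $\mu$ is coercive on $W$ and that there is no $W$-solution. Then for every open subset $O$ of $\A$ containing $\D$, there is a continuous map $R:\A\to O$ that is the identity on $\D$.
\end{lemma}

\begin{proof}
The nonnegative functions $F$ and $v$ are continuous on the compact set $\A$, and both have zero set $\D$. So we can choose successively $\varepsilon_1>0$, $\eta>0$ and $0<\varepsilon\leq\min\{\varepsilon_1,\kappa\eta/2\}$ such that, as subsets of $\A$,
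\begin{equation}\label{nest}
\{F\leq\varepsilon\}\subset\{v\leq\eta\}\subset\{F\leq\varepsilon_1\}\subset O.
\end{equation}

We claim that there is $\gamma\in(0,\varepsilon]$ with
\begin{equation}\label{gap}
v(b)\geq F(b)+2\gamma\quad\text{whenever }b\in\M\text{ and }F(b)\geq\varepsilon .
\end{equation}
Otherwise, by Lemma \ref{equality}, there are $b_j\in\M$ with $F(b_j)\geq\varepsilon$ and $v(b_j)-F(b_j)\to0$. Passing to a subsequence, $\nu_j=b_j/|b_j|$ converges to some $\nu\in\A$ with $F(\nu)\geq\varepsilon$. Then $v(\nu)>0$, and
$$
|b_j|=\frac{v(b_j)}{v(\nu_j)}\longrightarrow\frac{F(\nu)}{v(\nu)}.
$$
So $b_j$ converges to a nondegenerate $b\in\M$ with $v(b)=F(b)$. Lemma \ref{equality} then gives a $W$-solution, a contradiction.

For $\nu\in\A\setminus\D$, let $g_\nu=V(K_\nu)^{-1/n}h(K_\nu,\cdot)$. This function depends continuously on $\nu$, and $\int g_\nu\,d\nu=v(\nu)$. By Lemma \ref{image}, the open sets
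$$
N(b)=\Big\{\nu\in\A\setminus\D:\ \int g_\nu\,db<F(\nu)+\gamma\Big\},\qquad b\in\M,
$$
cover $\A\setminus\D$. So $\A$ has a finite open cover $\{F<\varepsilon\},N(b_1),\dots,N(b_s)$. Let $\chi_0,\chi_1,\dots,\chi_s$ be a subordinate partition of unity, and define
$$
\tau(\nu)=\kappa\chi_0(\nu)\,\nu+\sum_{i=1}^s\chi_i(\nu)\,b_i,\qquad T(\nu)=\frac{\tau(\nu)}{|\tau(\nu)|}.
$$
By \eqref{kappa}, $|\tau(\nu)|\geq\kappa$. So $T:\A\to\A$ is continuous. It is the identity on $\D$, where $\chi_0=1$. For $\nu\notin\D$, inequality \eqref{mink} with $L=K_\nu$ gives
\begin{equation}\label{step}
v(\tau(\nu))\leq\int g_\nu\,d\tau(\nu)\leq\chi_0(\nu)\,\kappa v(\nu)+(1-\chi_0(\nu))(F(\nu)+\gamma).
\end{equation}

Suppose $0<F(\nu)\leq\varepsilon$. Then $v(\nu)\leq\eta$ and $F(\nu)+\gamma\leq2\varepsilon\leq\kappa\eta$. By \eqref{step}, $v(\tau(\nu))\leq\kappa\eta$. Hence $v(T(\nu))\leq\eta$, and $F(T(\nu))\leq\varepsilon_1$ by \eqref{nest}.

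Suppose $F(\nu)\geq\varepsilon$. Then $\chi_0(\nu)=0$, so $\tau(\nu)\in\M$ and $v(\tau(\nu))\leq F(\nu)+\gamma$. By \eqref{gap},
$$
F(T(\nu))=F(\tau(\nu))\leq\max\{\varepsilon,\,F(\nu)-\gamma\}.
$$

It follows that $T$ maps $\{F\leq\varepsilon_1\}$ into itself, and that the iterate $T^k$ maps all of $\A$ into this set when $k\gamma>\max_{\A}F$. Take $R=T^k$.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that $\mu$ is coercive on $W$. Let $\Sigma$ be a nonempty finite-dimensional compact convex set with relative boundary $\partial\Sigma$. Suppose there are continuous maps $\sigma:\Sigma\to\A$ and $\psi:\A\to\Sigma$ such that
$$
\sigma(\partial\Sigma)\subset\D,\qquad\psi(\D)\subset\partial\Sigma,
$$
and such that, for each $t\in\partial\Sigma$, the segment from $t$ to $\psi(\sigma(t))$ lies in $\partial\Sigma$. Then there is a $W$-solution.
\end{lemma}

\begin{proof}
Suppose not. Fix a relative interior point $c$ of $\Sigma$, and apply Lemma \ref{deform} with $O=\{\nu:\psi(\nu)\neq c\}$. The map $G=\psi\circ R\circ\sigma:\Sigma\to\Sigma$ omits $c$. This is absurd if $\Sigma$ is a point. Otherwise, $G$ agrees with $\psi\circ\sigma$ on $\partial\Sigma$, so its restriction to $\partial\Sigma$ is homotopic to the identity within $\partial\Sigma$. Thus $G$ has Brouwer degree $1$ at $c$ and attains the value $c$, a contradiction.
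\end{proof}

\section{The proofs of the main theorems}

We begin with two sufficient conditions for coercivity.

\begin{lemma}\label{finite}
Let $p<0$, let $\mu$ be a discrete measure with support $U$, and let $W\supset U$ be a finite subset of $S^{n-1}$ that is not contained in a closed hemisphere. If $o\notin\Conv(W\setminus U)$, then $\mu$ is coercive on $W$.
\end{lemma}

\begin{proof}
For each inclusion-minimal set $C\subset W$ with $o\in\Conv C$, fix positive numbers $\lambda_u$ with $\sum_{u\in C}\lambda_u=1$ and $\sum_{u\in C}\lambda_uu=o$. Let $\lambda>0$ be the smallest of these finitely many numbers.

Let $P$ be a polytope of volume $1$ with facet normals in $W$. Translate it so that a largest inscribed ball, of radius $r$, is centered at $o$. By maximality of the ball, $o$ lies in the convex hull of $\{u\in W:h(P,u)=r\}$. So this set contains one of the sets $C$, and by hypothesis $C$ contains a point $u_0\in U$. For every $\xi\in P$,
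$$
\lambda\,\big(h(P,u_0)-\xi\cdot u_0\big)\leq\sum_{u\in C}\lambda_u(r-\xi\cdot u)=r.
$$
Since $p<0$, it follows that $\rho(P)\leq\mu(\{u_0\})^{1/p}\,r/\lambda$. On the other hand, $P$ contains a cone of height $d(P)/2$ over an $(n-1)$-dimensional ball of radius $r$. So $\omega_{n-1}r^{n-1}d(P)\leq2n$, and $r\to0$ as $d(P)\to\infty$.
\end{proof}

\begin{lemma}\label{holder}
Under the hypotheses of Theorem \ref{super}, $\mu$ is coercive on $S^{n-1}$, and every convex body $K$ with $o\in K$ and $S_p(K,\cdot)=\mu$ has $o\in\Int K$.
\end{lemma}

\begin{proof}
Let $h$ be a measurable function that is positive almost everywhere, and let $\Omega\subset S^{n-1}$ be a Borel set. H\"older's inequality with exponents $-p/n$ and $p/(n+p)$ gives
\begin{equation}\label{hol}
\int_\Omega h^{-n}\,du\leq\Big(\int h^p\,d\mu\Big)^{-\frac np}\Big(\int_\Omega f^{\frac n{n+p}}\,du\Big)^{\frac{n+p}{p}}.
\end{equation}

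Let $V(K_j)=1$ and $d(K_j)\to\infty$. By John's theorem, $K_j$ contains an ellipsoid whose dilate by the factor $n$ about its center contains $K_j$. Hence there is a centered ellipsoid $E_j\supset K_j-K_j$ with $V(E_j)\leq(2n)^n$. Put $h_j=h(E_j,\cdot)$. Then $\rho(K_j)\leq\|h_j\|_p$, and
$$
\int_{S^{n-1}}h_j^{-n}\,du=\frac{n\omega_n^2}{V(E_j)}\geq\frac{n\omega_n^2}{(2n)^n}.
$$
Let $a_j\to\infty$ be the length, and $\theta_j$ the direction, of a longest semi-axis of $E_j$. Outside $\Omega_j=\{u:|u\cdot\theta_j|\leq a_j^{-1/2}\}$ we have $h_j\geq a_j^{1/2}$. So $\int_{\Omega_j}h_j^{-n}\,du$ is bounded away from zero for large $j$. The Lebesgue measure of $\Omega_j$ tends to zero, and hence so does $\int_{\Omega_j}f^{n/(n+p)}\,du$. By \eqref{hol}, $\int h_j^p\,d\mu\to\infty$. Thus $\rho(K_j)\to0$.

Now suppose $S_p(K,\cdot)=\mu$, and let $h=h(K,\cdot)$. Then $\mu(\{h=0\})=0$, so $h>0$ almost everywhere, and $\int h^p\,d\mu=nV(K)$. By \eqref{hol}, $h^{-n}$ is integrable. If $h(u_0)=0$ for some $u_0$, then $h(u)\leq d(K)|u-u_0|$, and $h^{-n}$ is not integrable on $S^{n-1}$. Hence $h>0$ everywhere.
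\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=\lin U$, $k=\dim L$ and $m=n-k$. Choose a basis $u_1,\dots,u_k$ of $L$ from $U$ as follows. If $k=n$, let it include $\dim\lin(U\cap-U)$ vectors of $U\cap-U$. If $k<n$, then $U\neq-U$, and we require $-u_1\notin U$.

Put $X_1=\lin\{u_1\}+L^\perp$ and $X_i=\lin\{u_i\}$ for $2\leq i\leq k$. Then $\R^n=X_1\oplus\dots\oplus X_k$ and $\dim X_1=m+1$. Choose unit vectors $w_0,\dots,w_m$ so that $u_1,w_0,\dots,w_m$ are the vertices of a regular simplex in $X_1$ centered at $o$. For $m=0$, this means $w_0=-u_1$. Let
$$
Z=\{w_0,\dots,w_m,-u_2,\dots,-u_k\},\qquad W=U\cup Z.
$$
The set $W$ positively spans $\R^n$, and $Z$ is a basis of $\R^n$. By Lemma \ref{finite}, $\mu$ is coercive on $W$. Since $L\cap X_1=\lin\{u_1\}$, and $-u_1$ either equals $w_0$ or is not in $U$, we have
\begin{equation}\label{circuit}
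W\cap X_1=\{u_1,w_0,\dots,w_m\}.
\end{equation}

We construct the maps required in Lemma \ref{criterion}. Let $\sigma_1$ be the uniform probability measure on the set \eqref{circuit}. It is the only balanced probability measure on that set. For $i\geq2$, let $\sigma_i=\frac12(\delta_{u_i}+\delta_{-u_i})$. On the simplex $\Sigma=\{t\in\R^k:t_i\geq0,\ \sum t_i=1\}$, define
$$
\sigma(t)=\sum_{i=1}^kt_i\sigma_i\in\A(W).
$$
Then
\begin{equation}\label{span}
\lin\supp\sigma(t)=\bigoplus_{t_i>0}X_i,
\end{equation}
so $\sigma(\partial\Sigma)\subset\D(W)$.

Let $Y_i=X_1\oplus\dots\oplus X_i$, and define
\begin{align*}
O_1&=\{\nu\in\A(W):\ X_1\subset\lin\supp\nu\},\\
O_i&=\{\nu\in\A(W):\ \lin\supp\nu\text{ meets }Y_i\setminus Y_{i-1}\},\qquad 2\leq i\leq k.
\end{align*}
Since $W$ is finite, every measure in $\A(W)$ close to $\nu$ has support containing $\supp\nu$. So these sets are open. They cover $\A(W)$. Indeed, if $\supp\nu\not\subset X_1$, then $\nu\in O_i$ for some $i\geq2$, while if $\supp\nu\subset X_1$, then $\nu=\sigma_1\in O_1$ by \eqref{circuit}. Let $\psi_1,\dots,\psi_k$ be a partition of unity subordinate to this cover, and put $\psi=(\psi_1,\dots,\psi_k):\A(W)\to\Sigma$.

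Suppose $\nu$ lies in every $O_i$. Then $\lin\supp\nu$ contains $Y_1$. Since $Y_{i-1}$ has codimension one in $Y_i$, it contains every $Y_i$ by induction, and so $\nu$ is nondegenerate. Hence $\psi(\D(W))\subset\partial\Sigma$. Finally, if $t_i=0$, then $\sigma(t)\notin O_i$ by \eqref{span}, so $\psi_i(\sigma(t))=0$. Thus, for $t\in\partial\Sigma$, the points $t$ and $\psi(\sigma(t))$ lie in a common facet of $\Sigma$.

By Lemma \ref{criterion} there is a $W$-solution $P$, which is a polytope by \eqref{wulff}. For $u\in U$ we have $\mu(\{u\})>0$, and so $h(P,u)>0$. Therefore the facets containing the origin have their normals in $Z\setminus U$. This set has at most $n$ elements, and at most $n-\dim\lin(U\cap-U)$ if $k=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Take $W=U$. By Lemma \ref{finite}, $\mu$ is coercive on $U$. Being a union of faces of the polytope $\A(U)$, the set $\D(U)$ is a retract of an open subset $O\supset\D(U)$ of $\A(U)$; we take $O=\emptyset$ if $\D(U)=\emptyset$. If there were no $U$-solution, we could compose this retraction with the map of Lemma \ref{deform} and obtain a retraction of $\A(U)$ onto $\D(U)$. Since $\A(U)$ is nonempty and convex, $\D(U)$ would be nonempty and contractible.

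So there is a $U$-solution $P$, and it is a polytope. Each of its facet normals $u$ lies in $U$ and hence satisfies $h(P,u)>0$. Thus $o\in\Int P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Take $W=S^{n-1}$. Let $\Sigma$ be the set of symmetric positive semidefinite $n\times n$ matrices of trace $1$. Its relative boundary consists of the singular ones. Put $\psi(\nu)=\int uu^T\,d\nu(u)$, so that $\nu\in\D(W)$ if and only if $\psi(\nu)\in\partial\Sigma$. For $Q\in\Sigma$, define the measure $\sigma(Q)$ by
$$
\int\varphi\,d\sigma(Q)=\frac1{\omega_n}\int_{S^{n-1}}|Q^{1/2}u|^2\,\varphi\Big(\frac{Q^{1/2}u}{|Q^{1/2}u|}\Big)\,du,\qquad\varphi\in C(S^{n-1}),
$$
where the integrand is $0$ if $Q^{1/2}u=o$. This is an even probability measure that depends continuously on $Q$, and $\psi(\sigma(Q))=Q$. The theorem now follows from Lemmas \ref{criterion} and \ref{holder}.
\end{proof}

\section{The sharpness of the hypotheses}

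In this section we prove the remaining claims made in the introduction. The first lemma concerns the measures excluded from Theorem \ref{main}. Related nonexistence results appear in \cite{BT} for a pair of antipodal points, and in \cite{SAR} for Lebesgue measure on a subsphere. As in \cite{SAR}, the contradiction comes from the centroid of $S(K,\cdot)$.

\begin{lemma}\label{exception}
Let $p<0$ and let $\mu$ be a discrete measure with support $U$. Suppose that $U$ is a pair of antipodal points, or that $n\geq3$, $\mu$ is even and $\dim\lin U=2$. Then no convex body $K$ with $o\in K$ satisfies $S_p(K,\cdot)=\mu$.
\end{lemma}

\begin{proof}
Suppose $K$ is such a body, and let $h=h(K,\cdot)$. Then $h>0$ on $U$, and
$$
S(K,\cdot)=\sum_{u\in U}a_u\delta_u+\nu_0,\qquad a_u=\mu(\{u\})h(u)^{p-1},
$$
where $\nu_0$ is concentrated on $\{h=0\}$. Since $\lin U\neq\R^n$, we have $\nu_0\neq0$. Put
$$
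z=\sum_{u\in U}a_uu=-\int w\,d\nu_0(w).
$$
Then $x\cdot z\geq0$ for $x\in K$, with strict inequality for $x\in\Int K$. So $z\neq o$ and $h(-z)=0$. If $U$ is a pair of antipodal points, this contradicts $h>0$ on $U$.

In the second case, $z$ is a positive combination of those $u\in U$ with $a_u>a_{-u}$, that is, with $h(u)<h(-u)$. By Carath\'eodory's theorem in the plane $\lin U$, we can write $z=y_1+y_2$, where $y_1,y_2$ are nonnegative multiples of such vectors and are not both zero. Hence
$$
h(y_1)+h(y_2)<h(-y_1)+h(-y_2).
$$
But $h(-y_1)\leq h(y_2)+h(-z)=h(y_2)$, and likewise $h(-y_2)\leq h(y_1)$. This is a contradiction.
\end{proof}

The next lemma gives, in every dimension, an example of the kind found by Shan \cite{SHAN} in the plane.

\begin{lemma}\label{frustum}
Let $p<0$, let $e,u_1,\dots,u_n\in S^{n-1}$ be the vertices of a regular simplex, and let $t\geq n^{1-p}$. Then no convex body $P$ with $o\in\Int P$ satisfies
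$$
S_p(P,\cdot)=t(\delta_e+\delta_{-e})+\sum_{i=1}^n\delta_{u_i}.
$$
\end{lemma}

\begin{proof}
Such a body would be a polytope whose facet normals are exactly $\pm e,u_1,\dots,u_n$. Let $a_\pm$ be the areas of the facets with normals $\pm e$, and let $h_\pm=h(P,\pm e)$. Since $e=-\sum u_i$ and $S(P,\cdot)$ is balanced, each of the other facets has area $a_+-a_-$. Hence $a_+>a_-$ and $h_+<h_-$, and the numbers $h(P,u_i)$ have a common value, which we denote by $H/n$.

The apex of the cone $\bigcap_i\{x:x\cdot u_i\leq H/n\}$ lies in the hyperplane $x\cdot e=-H$. So $h_-<H$, and
$$
\frac{a_-}{a_+}=\Big(\frac{H-h_-}{H+h_+}\Big)^{n-1}<1-\frac{h_-}{H}.
$$
Therefore
$$
1=(H/n)^{1-p}(a_+-a_-)>n^{p-1}H^{-p}h_-a_+>n^{p-1}h_+^{1-p}a_+=n^{p-1}t,
$$
which contradicts $t\geq n^{1-p}$.
\end{proof}

\begin{lemma}\label{compare}
Every set $U$ that satisfies the hypotheses of Theorem B satisfies those of Theorem \ref{interior}. The converse fails for some $n$ and $U$.
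\end{lemma}

\begin{proof}
Call a space \emph{acyclic} if it is nonempty and its reduced homology with coefficients in $\mathbb Z_2$ vanishes. Let $U$ positively span $\R^n$. A subset of $U$ positively spans $\R^n$ exactly when it is the support of a measure in $\A(U)\setminus\D(U)$. So the nonempty simplices of $\Delta_+(U)$ correspond, with inclusions reversed, to the proper faces of $\A(U)$ that are not contained in $\D(U)$. Passing to barycentric subdivisions, we see that $\Delta_+(U)$ is homeomorphic to a deformation retract of $\partial\A(U)\setminus\D(U)$. By Alexander duality in the sphere $\partial\A(U)$, if $\D(U)$ is acyclic, then so is $\Delta_+(U)$. This proves the first assertion. For the second, it suffices to find $U$ such that $\D(U)$ is acyclic but not contractible.

Let $\Gamma$ be a finite triangulation of the space obtained by attaching a disc to a circle by a map of degree $3$. It is acyclic and has fundamental group $\mathbb Z_3$. Let $1,\dots,s$ be its vertices and $G_1,\dots,G_n$ its maximal simplices. In $\R^n$, with standard basis $e_1,\dots,e_n$, put
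$$
X_i=\lin\{e_j:i\notin G_j\}.
$$
These subspaces are nonzero, because $\Gamma$ is not a cone. Moreover, $\sum_{i\in I}X_i\neq\R^n$ if and only if $I$ is a simplex of $\Gamma$.

For each $i$, choose a set $U_i$ of unit vectors that positively spans $X_i$, by perturbing the vertices of a regular simplex in $X_i$. Choose the vectors one at a time, so that a vector chosen for $X_i$ avoids each subspace that is spanned by earlier vectors and does not contain $X_i$. Then $U=\bigcup U_i$ positively spans $\R^n$.

The support of any $\nu\in\A(U)$ is linearly dependent, so one of its vectors lies in the span of its earlier ones. Hence $I(\nu)=\{i:X_i\subset\lin\supp\nu\}$ is nonempty. For $\nu\in\D(U)$, it is a simplex of $\Gamma$. A partition of unity subordinate to the open sets $\{\nu:i\in I(\nu)\}$ therefore defines a map $\psi:\D(U)\to\Gamma$. Choose $\sigma_i\in\A(U)$ with support $U_i$, and define $\sigma:\Gamma\to\D(U)$ in barycentric coordinates by $\sigma(t)=\sum t_i\sigma_i$.

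The points $t$ and $\psi(\sigma(t))$ both lie in the simplex $I(\sigma(t))$. The measures $\nu$ and $\sigma(\psi(\nu))$ are both concentrated on $\lin\supp\nu$. Linear homotopies now show that $\D(U)$ is homotopy equivalent to $\Gamma$.
\end{proof}

The last lemma uses the Kazdan--Warner type obstruction of Chou and Wang \cite{CW}. Densities that vanish at two poles and admit no solution were found earlier by Du \cite{DU}; see also the discussion in \cite{GLW}.

\begin{lemma}\label{sharp}
Let $p<-n$, $\beta=-(n+p)/n$, and $f(u)=|u'|^{(n-1)\beta}$ for $u=(u',u_n)\in S^{n-1}$. Then $f^q$ is integrable for every $q>n/(n+p)$, but no convex body $K$ with $o\in\Int K$ satisfies $dS_p(K,\cdot)=f\,du$.
\end{lemma}

\begin{proof}
The function $f^q$ is integrable exactly when $q\beta>-1$, which is the first assertion. Suppose $K$ is a solution with $h=h(K,\cdot)>0$. Let $B=\mathrm{diag}(1,\dots,1,1-n)$, and put
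$$
I(t)=\int_{S^{n-1}}h(e^{tB}u)^pf(u)\,du .
$$
The measure $dS(K,\cdot)=h^{p-1}f\,du$ is absolutely continuous. So for almost every $x\in\partial K$, the function $h$ is differentiable at the outer unit normal $\mathbf n(x)$, with gradient $x$. By dominated convergence and the divergence theorem,
$$
I'(0)=p\int\nabla h(u)\cdot Bu\,dS(K,u)=p\int_{\partial K}Bx\cdot\mathbf n(x)\,d\mathcal H^{n-1}(x)=p\,V(K)\operatorname{tr}B=0.
$$

Extend $f$ by $f(x)=|x'|^{(n-1)\beta}|x|^\beta$, which is homogeneous of degree $-n-p$. The integral over $S^{n-1}$ of a function homogeneous of degree $-n$ is invariant under $\mathrm{SL}(n)$. Therefore
$$
I(t)=\int_{S^{n-1}}h(u)^pf(e^{-tB}u)\,du=\int_{S^{n-1}}h(u)^pf(u)\big(e^{-2nt}|u'|^2+u_n^2\big)^{\beta/2}\,du .
$$
This gives $I'(0)=-n\beta\int h^pf\,|u'|^2\,du<0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCY} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti and D. Yang, \emph{The $L_p$-Minkowski problem for $-n<p<1$}, Adv. Math. 341 (2019), 493--535.

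\bibitem{BHZ} K. J. B\"or\"oczky, P. Heged\H{u}s and G. Zhu, \emph{On the discrete logarithmic Minkowski problem}, Int. Math. Res. Not. (2016), 1807--1838.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013), 831--852.

\bibitem{BT} K. J. B\"or\"oczky and H. T. Trinh, \emph{The planar $L_p$-Minkowski problem for $0<p<1$}, Adv. in Appl. Math. 87 (2017), 58--81.

\bibitem{CLZ} S. Chen, Q.-R. Li and G. Zhu, \emph{On the $L_p$ Monge--Amp\`ere equation}, J. Differential Equations 263 (2017), 4997--5011.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

\bibitem{DU} S.-Z. Du, \emph{On the planar $L_p$-Minkowski problem}, arXiv:2109.15280.

\bibitem{GLW} Q. Guang, Q.-R. Li and X.-J. Wang, \emph{The $L_p$-Minkowski problem with super-critical exponents}, arXiv:2203.05099.

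\bibitem{HAT} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HLYZ} D. Hug, E. Lutwak, D. Yang and G. Zhang, \emph{On the $L_p$ Minkowski problem for polytopes}, Discrete Comput. Geom. 33 (2005), 699--715.

\bibitem{IVA} M. N. Ivaki, \emph{Iterations of curvature images}, arXiv:1911.04534.

\bibitem{LUT} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I: Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{SAR} C. Saroglou, \emph{A non-existence result for the $L_p$-Minkowski problem}, arXiv:2109.06545.

\bibitem{SCH} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SHAN} J. Shan, \emph{The discrete $L_p$ Minkowski problem for negative $p$}, arXiv:2609.01429.

\bibitem{ZHU1} G. Zhu, \emph{The centro-affine Minkowski problem for polytopes}, J. Differential Geom. 101 (2015), 159--174.

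\bibitem{ZHU2} G. Zhu, \emph{The $L_p$ Minkowski problem for polytopes for $p<0$}, Indiana Univ. Math. J. 66 (2017), 1333--1350; arXiv:1602.07774.

\end{thebibliography}

\end{document}
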